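\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Problem}[Theorem]{Problem}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{The minimal volume of analytic sets in a cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this article, we determine up to an absolute constant factor the minimal volume of a $k$-dimensional analytic set through the center of a cube in $\mathbb C^n$, a problem going back to Katsnelson and Ronkin. Coordinate subspaces are the minimizers for $k\le4$, but not for $k\ge51$. As an application of the method, we show that the Bergman kernel of a Jordan domain gives the growth rate of the minimal volume of hypersurfaces in its Cartesian powers.
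\end{abstract}

\maketitle

\section{Introduction}

Let $\Delta$ be the unit disc, let $S=\{x+\sqrt{-1}y:|x|<1,\ |y|<1\}$, and let $Q_n=S^n\subset\mathbb C^n$ be the cube. Analytic subsets of a domain are closed in that domain. If $Z$ is an analytic set of pure dimension $k$, then $\vol(Z)$ denotes its Euclidean $2k$-dimensional volume. For $1\le k<n$, set
$$V(k,n):=\inf\{\vol(Z):Z\subset Q_n\text{ is analytic of pure dimension }k,\ 0\in Z\}.$$
The $k$-dimensional coordinate subspaces show that $V(k,n)\le4^k$.

By the inequality of Rutishauser and Lelong (see \cite[\S15]{chirka}), linear subspaces have the least volume among analytic sets through the center of a ball. For other points of the ball, see \cite{AO,BH}, and for a Gaussian version, see \cite{klartag}. The study of the cube goes back to Katsnelson and Ronkin \cite{KR}.

\begin{Problem}\label{prob}
Find $V(k,n)$. In particular, is $V(k,n)=4^k$?
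\end{Problem}

Katsnelson and Ronkin \cite{KR} solved the problem in $\mathbb C^2$. Related estimates in tube domains can be found in \cite{berndtsson,KWZ}. In \cite{ronkin}, Ronkin solved the problem for curves in every $\mathbb C^n$.

\begin{Theorem}[\cite{KR,ronkin}]\label{thm:ronkin}
$V(1,n)=4$ for every $n\ge2$.
\end{Theorem}

We know of no sharp result for $k\ge2$. The inscribed ball gives $V(k,n)\ge\pi^k/k!$, and the inscribed polydisc gives $V(k,n)\ge\pi^k$. If $Z$ is linear, then $\vol(Z)\ge4^k$ by Vaaler's theorem \cite{vaaler}.

In this article, we answer the second question of Problem \ref{prob}, and we answer the first one up to an absolute constant factor.

\subsection{Main result}

The Schwarz--Christoffel map
\begin{equation}\label{eq:SC}
\psi_S(\zeta)=r_S\int_0^\zeta\frac{dt}{\sqrt{1+t^4}},\qquad r_S=\frac{8\sqrt\pi}{\Gamma(1/4)^2},
\end{equation}
sends $\Delta$ conformally onto $S$. Denote
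$$\Lambda:=\pi r_S^2=\frac{64\pi^2}{\Gamma(1/4)^4}=3.65557\ldots.$$
Thus $\Lambda=1/B_S(0)$, where $B_D(z)$ is the Bergman kernel of a domain $D$ on the diagonal.

\begin{Theorem}\label{thm:main}
Let $1\le k<n$. The following statements hold:

$(1)$ $\Lambda^k\le V(k,n)\le100\,\Lambda^k$;

$(2)$ if $k\ge51$, then $V(k,n)<4^k$;

$(3)$ if $k\le4$, then $V(k,n)=4^k$, and the infimum is attained only by the coordinate subspaces.
\end{Theorem}

In particular, coordinate hyperplanes are minimal in $\mathbb C^3$, $\mathbb C^4$ and $\mathbb C^5$, while their volume exceeds the infimum by an exponentially large factor as $n\to\infty$. Our proof does not use Theorem \ref{thm:ronkin}.

\begin{Remark}\label{rem:example}
The upper bound comes from the hypersurface
\begin{equation}\label{eq:Y}
Y_k:=\Big\{z\in Q_{k+1}:\sum_{j=1}^{k+1}\log\big(1+\psi_S^{-1}(z_j)^4\big)=0\Big\},
\end{equation}
where $\log$ is the principal branch. It lies in the level set through $0$ of the Bergman kernel of $Q_{k+1}$ with pole $0$. In Section \ref{sec:proof}, we prove that
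$$\lim_{k\to\infty}\frac{\vol(Y_k)}{\Lambda^k}=\frac{16}{\pi}\Big(\sum_{l\ge1}\frac1{l^2(4l+1)}\Big)^{-1}=20.71\ldots.$$
\end{Remark}

\begin{Remark}
We do not determine the exact value of $V(k,n)$ for $k\ge5$, nor the first $k$ for which coordinate subspaces fail to be minimal.
\end{Remark}

\subsection{Application: products of Jordan domains}

Let $D\subset\mathbb C$ be a bounded Jordan domain, and let $z_0\in D$. Denote by $V_D(n)$ the infimum of the volumes of analytic hypersurfaces of $D^n$ through $(z_0,\ldots,z_0)$. The method of Theorem \ref{thm:main} gives the exponential rate of $V_D(n)$.

\begin{Theorem}\label{thm:jordan}
We have
$$\lim_{n\to\infty}V_D(n)^{1/n}=\frac1{B_D(z_0)}.$$
The hyperplane $\{z_n=z_0\}$ has the least volume for every $n\ge2$ if and only if $D$ is a disc centered at $z_0$.
\end{Theorem}

\section{Preparations}

We write $dd^c=\frac{\sqrt{-1}}{2\pi}\partial\bar\partial$ and $\omega_j=\frac{\sqrt{-1}}2dz_j\wedge d\bar z_j$. For $I\subset\{1,\ldots,n\}$ and a function $f$ of one variable, set
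$$\omega_I=\bigwedge_{i\in I}\omega_i,\qquad f_I=\prod_{i\in I}f(z_i),\qquad I^c=\{1,\ldots,n\}\setminus I.$$
Sums over $I$ run over the sets with $k$ elements. On an analytic set $Z$ of pure dimension $k$, each $\omega_I$ is a nonnegative measure, and $\sum_I\omega_I$ is the volume measure (Wirtinger's theorem). Throughout,
$$a(z):=\max\{1-|z|^2,0\}.$$

\subsection{A weighted Lelong inequality in the polydisc}

We use two standard facts (see \cite[Chapter III, \S\S2, 4, 7]{demailly}). First, the current $[Z]$ is closed, so Stokes' formula holds on $Z$ for smooth forms with compact support. Second, let $0\in Z$, and let $\phi$ be a finite sum of squared moduli of holomorphic functions, vanishing only at $0$, with $\log\phi=m\log|\zeta|^2+O(1)$ near $0$. Then, as $\varepsilon\to0$, the measures $[Z]\wedge(dd^c\log(\phi+\varepsilon))^k$ converge weakly to a measure whose mass at $0$ is $m^k$ times the multiplicity of $Z$ at $0$.

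The next lemma is an averaged form of the Lelong--Jensen formula.

\begin{Lemma}\label{l:lelong}
Let $Z\subset\Delta^n$ be analytic of pure dimension $k$ with $0\in Z$, and let $h\ge0$ be smooth and plurisubharmonic on $\Delta^n$. Then
$$\sum_I\int_Zh\,a_{I^c}\,\omega_I\ge\pi^kh(0).$$
\end{Lemma}

\begin{proof}
Fix an integer $m\ge2$ and $y\in(0,1)^n$. Put $t_j=(|\zeta_j|^2/y_j)^m$ and $\phi=\sum_jt_j$, so that $\{\phi\le1\}$ is compact in $\Delta^n$. For $\varepsilon>0$, the functions
$$u=\log(1+\varepsilon)+\frac{\phi-1}{1+\varepsilon},\qquad v=\log(\phi+\varepsilon)$$
are smooth and plurisubharmonic. Moreover $u-v\ge0$, and $u-v$ vanishes to second order on $\{\phi=1\}$. Let $T=\sum_{l=0}^{k-1}(dd^cu)^l\wedge(dd^cv)^{k-1-l}$.

Choose a smooth $\chi\ge0$ with $\chi=0$ on $(-\infty,\frac12]$ and $\chi=1$ on $[1,\infty)$. Put $u_\delta=\chi((1-\phi)/\delta)(u-v)$. Stokes' formula gives
$$\int_Zh\,dd^cu_\delta\wedge T=\int_Zu_\delta\,dd^ch\wedge T\ge0.$$
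As $\delta\to0$, the forms $dd^cu_\delta$ converge boundedly and pointwise to $\mathbf 1_{\{\phi<1\}}dd^c(u-v)$. Hence
$$\int_{Z\cap\{\phi<1\}}h\,(dd^cu)^k\ge\int_{Z\cap\{\phi<1\}}h\,(dd^cv)^k.$$
Letting $\varepsilon\to0$, we get $\int_{Z\cap\{\phi<1\}}h\,(dd^c\phi)^k\ge m^kh(0)$. Since $dd^ct_j=\frac{m^2t_j}{\pi|\zeta_j|^2}\omega_j$, this reads
\begin{equation}\label{eq:fixedy}
\pi^kh(0)\le k!\sum_I\int_Zh\,\mathbf 1_{\{\phi<1\}}\prod_{i\in I}\frac{mt_i}{|\zeta_i|^2}\,\omega_I.
\end{equation}

Now integrate over $y\in(0,1)^n$, with $\zeta$ and $I$ fixed. The condition $\phi<1$ implies that $y_j>|\zeta_j|^2$ for $j\notin I$ and that $\sum_{i\in I}t_i<1$. So each $j\notin I$ contributes at most $a(\zeta_j)$. If $\zeta_i=0$ for some $i\in I$, the integrand is zero. Otherwise we use the variables $t_i$, $i\in I$, for which $\frac{mt_i}{|\zeta_i|^2}|dy_i|=t_i^{-1/m}|dt_i|$. Then \eqref{eq:fixedy} yields
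$$\pi^kh(0)\le C_m\sum_I\int_Zh\,a_{I^c}\,\omega_I,\qquad C_m=k!\int_{t_i>0,\ t_1+\dots+t_k<1}(t_1\cdots t_k)^{-1/m}dt.$$
As $C_m\to1$ when $m\to\infty$, the lemma follows.
\end{proof}

We shall apply it after a conformal change of variables.

\begin{Lemma}\label{l:change}
Let $\psi$ map $\Delta$ conformally onto $D$. Put $r=|\psi'(0)|$, $w=r^2/|\psi'|^2$ and $h(\zeta)=\prod_{j=1}^nw(\zeta_j)^{-1}$. Then $h$ is smooth and plurisubharmonic, and $h(0)=1$. If $Z\subset D^n$ is analytic of pure dimension $k$ and $\hat Z\subset\Delta^n$ is its preimage under $(\psi,\ldots,\psi)$, then
$$\vol(Z)=r^{2k}\sum_I\int_{\hat Z}h\,w_{I^c}\,\omega_I.$$
\end{Lemma}

\begin{proof}
The function $h$ is the squared modulus of $\prod_j\psi'(\zeta_j)/r$. The pull-back of $\omega_I$ is $\prod_{i\in I}|\psi'(\zeta_i)|^2\omega_I=r^{2k}h\,w_{I^c}\,\omega_I$.
\end{proof}

\subsection{A vector field on the square}

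The following field will deform the uniform measure on $\Delta$ into the uniform measure on $S$. For $z=x+\sqrt{-1}y\in\overline S$, define $X=X_1+\sqrt{-1}X_2$ by
$$X_1(x,y)=\frac2\pi\Big(\arctan x-\frac x{1+y^2}+\frac x{\max\{1,x^2+y^2\}}\Big)-\frac x2,\qquad X_2(x,y)=X_1(y,x).$$

\begin{Lemma}\label{l:field}
The field $X$ is Lipschitz, it is smooth off $\partial\Delta$, and it satisfies:

$(1)$ $\operatorname{div}X=\frac4\pi\mathbf 1_\Delta-1$ off $\partial\Delta$, and $X_1(\pm1,y)=X_2(x,\pm1)=0$;

$(2)$ $|X|^2\le0.281\re(X\bar z)$ on $\Delta$;

$(3)$ $|X|\le0.3$ on $S\setminus\Delta$.
\end{Lemma}

\begin{proof}
The regularity is clear, and $(1)$ follows by differentiation and substitution. Put $p=x^2$, $q=y^2$, $\tau=1-\frac\pi4<0.215$, and
$$s(p):=\frac{\arctan x}x-\frac\pi4=(1-p)\int_0^1\frac{t^2\,dt}{(1+pt^2)(1+t^2)}.$$
The function $s$ is decreasing on $[0,1]$, and $0\le s(p)\le\tau(1-p)$.

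On $\Delta$ we have $X_1=\frac2\pi xA$ and $X_2=\frac2\pi yB$, where
$$A=s(p)+\frac q{1+q},\qquad B=s(q)+\frac p{1+p}.$$
By symmetry, assume $p\ge q$. Then $A\le B$. Since $p+q\le1$ and $\frac{t^2}{1+pt^2}\le\frac1{1+p}$ for $0\le t\le1$,
$$ps(p)-qs(q)=(p-q)\int_0^1\frac{(1-p-q-pqt^2)\,t^2\,dt}{(1+pt^2)(1+qt^2)(1+t^2)}\ge-\frac{pq(p-q)}{(1+p)(1+q)}.$$
This says exactly that $pA\ge qB$. Therefore $(pA-qB)(A-B)\le0$, that is,
$$2(pA^2+qB^2)\le(A+B)(pA+qB).$$
The function $\ell(p)=\tau(1-p)+\frac p{1+p}$ is concave and increasing on $[0,1]$. Thus
$$A+B\le\ell(p)+\ell(q)\le2\ell(\tfrac12)=\tau+\tfrac23<0.882.$$
Hence $|X|^2\le\frac{0.882}\pi\re(X\bar z)$, which gives $(2)$.

On $S\setminus\Delta$ we have
$$X_1=\frac2\pi x\Big(s(p)+\frac{1-p}{(p+q)(1+q)}\Big),\qquad(p+q)(1+q)\ge2-p\ge2\sqrt{1-p}.$$
It follows that
$$|X_1|\le\frac2\pi\Big(\tau|x|(1-x^2)+\frac12|x|\sqrt{1-x^2}\Big)\le\frac2\pi(0.215\cdot0.385+0.25)<0.212.$$
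The same bound holds for $X_2$, and $(3)$ follows.
\end{proof}

For $t\in[0,1]$, define a function on $S$ by
$$\mu^t:=1-t+\frac{4t}\pi\mathbf 1_\Delta.$$
Then $\partial_t\mu^t=\operatorname{div}X$. The restriction $k\le4$ in Theorem \ref{thm:main} $(3)$ comes from the following lemma.

\begin{Lemma}\label{l:quadratic}
Let $J$ be a set of at most five indices, and let $z_j\in S$ and $\nu_j\in\mathbb C$ for $j\in J$. Put
$$F_J:=-2\sum_{\substack{i,j\in J,\ i\ne j\\ z_j\in\Delta}}\Big(\int_0^1\mu^t_{J\setminus\{i,j\}}\,dt\Big)\re\big(\overline{z_j\nu_j}\,X(z_i)\nu_i\big).$$
Then $F_J\le0.97\sum_{j\in J}(1-a(z_j))|\nu_j|^2$.
\end{Lemma}

\begin{proof}
Let $N=\{j\in J:z_j\in\Delta\}$ have $m$ elements, and let $O=J\setminus N$ have $l$ elements. We may assume $m\ge1$. Put $\gamma=\frac4\pi-1$ and $c=\int_0^1(1+\gamma t)^3dt<1.49$. Let $j\in N$. For $i\in N$, the integral in $F_J$ equals
$$P=\int_0^1(1+\gamma t)^{m-2}(1-t)^l\,dt\le c.$$
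For $i\in O$ (so $l\ge1$ and $m\le4$), it equals
$$P'=\int_0^1(1+\gamma t)^{m-1}(1-t)^{l-1}\,dt\le\frac cl,$$
by Chebyshev's inequality for an increasing and a decreasing function.

For $j\in N$, set $b_j=z_j\nu_j$ and $v_j=PX(z_j)/z_j$, with $v_j=0$ if $z_j=0$. Note that $X(0)=0$. Lemma \ref{l:field} $(2)$ gives
\begin{equation}\label{eq:v}
|v_j|^2\le0.42\re v_j.
\end{equation}
With $b=\sum_Nb_j$, we have
$$F_J=2\sum_N\re v_j\,|b_j|^2-2\re\Big(\bar b\sum_Nv_jb_j\Big)-2P'\re\Big(\bar b\sum_OX(z_i)\nu_i\Big).$$
Let $\beta=0$ if $l=0$, and $\beta=0.22$ if $l\ge1$. In the second case, Lemma \ref{l:field} $(3)$ bounds the last term by $0.9|b|(\sum_O|\nu_i|^2)^{1/2}$. So in both cases this term is at most $\beta|b|^2+0.93\sum_O|\nu_i|^2$.

For $\lambda>0$ and $\sigma=\lambda+\beta/2$, we have
\begin{align*}
\beta|b|^2-2\re\Big(\bar b\sum_Nv_jb_j\Big)&=-2\lambda|b|^2-2\re\Big(\bar b\sum_N(v_j-\sigma)b_j\Big)\\
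&\le\frac m{2\lambda}\sum_N|v_j-\sigma|^2|b_j|^2.
\end{align*}
By \eqref{eq:v}, it follows that
$$F_J\le\sum_N\Big(2\re v_j+\frac m{2\lambda}\big((0.42-2\sigma)\re v_j+\sigma^2\big)\Big)|b_j|^2+0.93\sum_O|\nu_i|^2.$$
If $l=0$, take $\lambda=\sigma=0.35$ and replace $m$ by $5$. The coefficient of $|b_j|^2$ becomes $0.875$. If $l\ge1$, take $\lambda=0.2$, $\sigma=0.31$ and replace $m$ by $4$. The coefficient becomes $0.961$. Finally, $|b_j|^2=(1-a(z_j))|\nu_j|^2$ for $j\in N$, and $a(z_i)=0$ for $i\in O$.
\end{proof}

\subsection{Densities of sums of independent variables}

Densities are taken with respect to the area measure $dA$ on $\mathbb C$. We need two known results.

The rearrangement inequality of Brascamp, Lieb and Luttinger \cite{BLL} gives $(f_1*\dots*f_k)(x)\le(f_1^**\dots*f_k^*)(0)$ for probability densities $f_j$. Here $f_j^*$ is the symmetric decreasing rearrangement of $f_j$.

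The theorem of Oleszkiewicz and Pe\l czy\'nski \cite{OP} says that $\vol(H\cap\Delta^k)\le2\pi^{k-1}$ for every complex hyperplane $H\ni0$. Equivalently, if $k\ge2$ independent variables are uniform on discs centered at $0$ with areas $A_1,\ldots,A_k$, then the density of their sum at $0$ is at most $2/\sum_jA_j$.

The following consequence is the planar version of a well-known estimate on the line (compare \cite{rogozin}).

\begin{Lemma}\label{l:rogozin}
If $f_1,\ldots,f_k$ are bounded probability densities on $\mathbb C$ and $k\ge2$, then
$$\|f_1*\dots*f_k\|_\infty\le2\Big(\sum_j\|f_j\|_\infty^{-1}\Big)^{-1}.$$
\end{Lemma}

\begin{proof}
By the layer cake formula, $f_j^*$ is a mixture of uniform densities on centered discs, whose random area $A_j$ satisfies $\mathbb E(1/A_j)=\|f_j\|_\infty$. Take the $A_j$ independent. The two results above bound the left side by $2\,\mathbb E(\sum_jA_j)^{-1}$. Now apply Jensen's inequality to the concave function $(\sum_jy_j^{-1})^{-1}$ at $y_j=1/A_j$.
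\end{proof}

Let $g(\zeta)=\log(1+\zeta^4)$. Let $\xi_1,\xi_2,\ldots$ be independent and uniform on $\Delta$, and let $p_k$ be the density of $g(\xi_1)+\dots+g(\xi_k)$.

\begin{Lemma}\label{l:density}
For $k\ge5$, we have $\|p_k\|_\infty\le\dfrac{5.5}{k-4}$.
\end{Lemma}

\begin{proof}
The variable $\xi_1^4$ has density $\frac1{4\pi}|u|^{-3/2}$ on $\Delta$. So it has the law of $R\xi_1$, where $R$ is independent of $\xi_1$, has density $\frac38t^{-1/2}$ on $(0,1)$, and equals $1$ with probability $\frac14$. Given $R$, the density of $\log(1+R\xi_1)$ is at most $1/(\pi T)$, where $T=R^2/(1+R)^2$. Conditioning and using Lemma \ref{l:rogozin}, we get
\begin{equation}\label{eq:laplace}
\|p_k\|_\infty\le\frac2\pi\,\mathbb E\frac1{T_1+\dots+T_k}=\frac2\pi\int_0^\infty(\mathbb Ee^{-\lambda T})^k\,d\lambda,
\end{equation}
where the $T_j$ are independent copies of $T$. We have $T\le\frac14$ and
$$\theta:=\mathbb ET=\frac1{16}+\frac34\int_0^1\frac{s^4\,ds}{(1+s^2)^2}=1-\frac{9\pi}{32}\in(0.1164,0.125).$$

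Let $G$ have the gamma distribution with shape $\frac14$ and mean $\theta$. Denote the distribution functions of $T$ and $G$ by $F_T$ and $F_G$. For $0<x<\frac14$, we have
$$F_T(x)=\frac34\Big(\frac{\sqrt x}{1-\sqrt x}\Big)^{1/2}<1.07\,x^{1/4}.$$
For the same $x$, using $e^{-s}\ge1-s$ and $\Gamma(5/4)<0.91$, we have
$$F_G(x)\ge\frac{(x/4\theta)^{1/4}}{\Gamma(5/4)}\Big(1-\frac x{20\theta}\Big)>\frac{2^{1/4}\cdot0.89}{0.91}\,x^{1/4}>1.07\,x^{1/4}.$$
Thus $F_T-F_G$ is negative on $(0,\frac14)$ and nonnegative on $[\frac14,\infty)$. Its integral is zero, since the means agree. For the convex function $\varphi(x)=e^{-\lambda x}$, it follows that
$$\mathbb E\varphi(G)-\mathbb E\varphi(T)=\int_0^\infty\big(\varphi'(x)-\varphi'(\tfrac14)\big)(F_T-F_G)(x)\,dx\ge0.$$
Hence $\mathbb Ee^{-\lambda T}\le(1+4\theta\lambda)^{-1/4}$. By \eqref{eq:laplace},
$$\|p_k\|_\infty\le\frac2{\pi\theta(k-4)}<\frac{5.5}{k-4}.\qedhere$$
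\end{proof}

\section{Proofs of Theorem \ref{thm:main} and Remark \ref{rem:example}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The proof has three steps. Step 1 gives the lower bound in $(1)$, Step 2 gives the upper bound and $(2)$, and Step 3 gives $(3)$.

\medskip
\emph{Step 1:}
Let $Z\subset Q_n$ be analytic of pure dimension $k$ with $0\in Z$. Apply Lemma \ref{l:change} with $\psi=\psi_S$. By \eqref{eq:SC},
$$w(\zeta)=|1+\zeta^4|\ge1-|\zeta|^4\ge a(\zeta)\qquad\text{on }\Delta.$$
Lemma \ref{l:lelong} then shows that
$$\vol(Z)\ge r_S^{2k}\sum_I\int_{\hat Z}h\,a_{I^c}\,\omega_I\ge(\pi r_S^2)^k=\Lambda^k.$$

\medskip
\emph{Step 2:}
The set $Y_k$ in \eqref{eq:Y} has pure dimension $k$ and contains $0$. Considering $Y_k\times\{0\}$, we see that $V(k,n)\le\vol(Y_k)$ for every $n>k$.

The preimage of $Y_k$ in $\Delta^{k+1}$ is $\hat Y_k=\{\sum_jg(\zeta_j)=0\}$. Since $w=e^{\re g}$, we have $h\equiv1$ on $\hat Y_k$. By Lemma \ref{l:change} and symmetry,
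$$\vol(Y_k)=(k+1)\,r_S^{2k}\int_{\hat Y_k}w(\zeta_{k+1})\,\omega_{\{1,\ldots,k\}}.$$
Define $M(x)=\sum_{\zeta\in\Delta,\ g(\zeta)=x}w(\zeta)$ for $x\in\mathbb C$. The area formula for the projection to the first $k$ coordinates shows that the last integral equals $\pi^k\,\mathbb E M(-g(\xi_1)-\dots-g(\xi_k))$. Therefore
\begin{equation}\label{eq:volY}
\vol(Y_k)=(k+1)\Lambda^k\int_{\mathbb C}M(x)\,p_k(-x)\,dA(x).
\end{equation}
The area formula for $g$ and the substitution $u=\zeta^4$ give
\begin{equation}\label{eq:M}
\int_{\mathbb C}M\,dA=\int_\Delta w|g'|^2dA=\int_\Delta\frac{16|\zeta|^6}{|1+\zeta^4|}\,dA=4\int_\Delta\frac{dA(u)}{|1+u|}=16.
\end{equation}
Combining \eqref{eq:volY}, \eqref{eq:M} and Lemma \ref{l:density}, we obtain
$$\vol(Y_k)\le88\,\frac{k+1}{k-4}\,\Lambda^k\qquad(k\ge5).$$

Since $1.0942<4/\Lambda<1.0943$, we have $(4/\Lambda)^{51}>98$ and $(4/\Lambda)^{50}<91$. For $k\ge51$, it follows that
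$$V(k,n)\le88\cdot\tfrac{52}{47}\,\Lambda^k<98\,\Lambda^k<4^k.$$
For $k\le50$, we have $V(k,n)\le4^k<91\,\Lambda^k$. This proves $(1)$ and $(2)$.

\medskip
\emph{Step 3:}
Let $k\le4$, and let $Z\subset Q_n$ be analytic of pure dimension $k$, with $0\in Z$ and $\vol(Z)<\infty$. Every irreducible component has positive volume. So it suffices to prove the inequality and its equality case when $Z$ is irreducible. Then each set $Z\cap\{|z_j|=1\}$ has volume zero, since the real analytic function $|z_j|^2-1$ does not vanish identically on $Z$.

For $t\in[0,1]$, set
$$\Omega^t=\sum_Ia_{I^c}\,\mu^t_I\,\omega_I.$$
Lemma \ref{l:lelong}, applied to $Z\cap\Delta^n$ with $h\equiv1$, gives
\begin{equation}\label{eq:omega1}
\int_Z\Omega^1\ge4^k.
\end{equation}
We now compare $\Omega^1$ with $\Omega^0$. Put $\alpha_i=\im\big(\overline{X(z_i)}\,dz_i\big)$, so that $d\alpha_i=\partial_t\mu^t(z_i)\,\omega_i$. With $L$ running over the sets with $k-1$ elements, define
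$$\Theta^t=\sum_L\sum_{i\notin L}a_{(L\cup\{i\})^c}\,\mu^t_L\,\alpha_i\wedge\omega_L.$$
Then $d\Theta^t=\partial_t\Omega^t+E^t$, where
$$E^t=\sum_L\sum_{\substack{i,j\notin L\\ i\ne j}}a_{(L\cup\{i,j\})^c}\,\mu^t_L\,da(z_j)\wedge\alpha_i\wedge\omega_L.$$

We claim that
\begin{equation}\label{eq:stokes}
\int_Z(\partial_t\Omega^t+E^t)=0.
\end{equation}
Choose $\kappa\in C_0^\infty(-1,1)$ with $0\le\kappa\le1$, $\kappa=1$ on $[-1+\delta,1-\delta]$ and $|\kappa'|\le2/\delta$. Put $\eta_l=\kappa(x_l)\kappa(y_l)$ and $\eta=\prod_l\eta_l$. Mollify the one-variable functions $a$, $X$ and $\mu^t$, and apply Stokes' formula on $Z$. On the support of $\eta$, the mollified coefficients of $\Theta^t$ and $d\Theta^t$ converge boundedly, and pointwise outside $\bigcup_j\{|z_j|=1\}$. Hence
$$\int_Z\eta\,(\partial_t\Omega^t+E^t)=-\int_Zd\eta\wedge\Theta^t.$$

Consider the product of $d\eta_l$ with the term of $\Theta^t$ indexed by $(L,i)$. If $l\in L$, it is zero. If $l=i$, it contains the factor $d\eta_i\wedge\alpha_i=(X\cdot\nabla\eta_i)\,\omega_i$. This factor is bounded independently of $\delta$, because Lemma \ref{l:field} gives $X_1=O(1-|x|)$ and $X_2=O(1-|y|)$. For any other $l$, the product contains the factor $a(z_l)$, which is at most $2\delta$ where $d\eta_l\ne0$. Thus $d\eta\wedge\Theta^t$ is uniformly bounded, and it is supported within distance $\delta$ of $\partial Q_n$. As $\vol(Z)<\infty$, letting $\delta\to0$ proves \eqref{eq:stokes}.

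Next we estimate $E^t$ at a regular point of $Z$ outside $\bigcup_j\{|z_j|=1\}$. Choose orthonormal complex coordinates on the tangent space, and let $\tau_I$ be the Jacobian determinant of $(z_i)_{i\in I}$ in these coordinates. Then $\omega_I=|\tau_I|^2dV$, where $dV$ is the volume form of $Z$. For $J=\{j_1<\dots<j_{k+1}\}$, put $\nu_{j_p}=(-1)^p\tau_{J\setminus\{j_p\}}$. If $J=L\cup\{i,j\}$, reordering the differentials shows that
$$\tfrac{\sqrt{-1}}2\,dz_j\wedge d\bar z_i\wedge\omega_L=-\nu_i\bar\nu_j\,dV.$$
For $z_j\in\Delta$, the $(1,1)$-part of $da(z_j)\wedge\alpha_i$ is $-2\re\big(\bar z_jX(z_i)\frac{\sqrt{-1}}2dz_j\wedge d\bar z_i\big)$. Therefore, on $Z$,
$$da(z_j)\wedge\alpha_i\wedge\omega_L=2\cdot\mathbf 1_\Delta(z_j)\re\big(\overline{z_j\nu_j}\,X(z_i)\nu_i\big)\,dV.$$
Group the terms of $E^t$ according to $J$. Since $|J|=k+1\le5$, Lemma \ref{l:quadratic} gives
\begin{align*}
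-\int_0^1E^t\,dt=\sum_Ja_{J^c}F_J\,dV&\le0.97\sum_Ja_{J^c}\sum_{j\in J}(1-a(z_j))\,\omega_{J\setminus\{j\}}\\
&=0.97\sum_I\Big(\sum_{j\notin I}(1-a(z_j))\,a_{I^c\setminus\{j\}}\Big)\omega_I\\
&\le0.97\sum_I(1-a_{I^c})\,\omega_I.
\end{align*}
The last inequality follows from $0\le a\le1$ by writing $1-a_{I^c}$ as a telescoping sum.

Integrate \eqref{eq:stokes} over $t\in[0,1]$ and use \eqref{eq:omega1}. As $\Omega^0=\sum_Ia_{I^c}\omega_I$, we arrive at
$$4^k\le\int_Z\Omega^0-\int_Z\int_0^1E^t\,dt\le\vol(Z)-0.03\sum_I\int_Z(1-a_{I^c})\,\omega_I.$$
Hence $\vol(Z)\ge4^k$.

Suppose that equality holds. Choose $I$ and a nonempty open subset of the regular part of $Z$ on which $\tau_I\ne0$. On this subset $a_{I^c}=1$, that is, $z_j=0$ for all $j\notin I$. Since $Z$ is irreducible of dimension $k$, it equals $Q_n\cap\{z_j=0\text{ for }j\notin I\}$. This proves $(3)$.
\end{proof}

\begin{proof}[Proof of Remark \ref{rem:example}]
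The Bergman kernel of $S$ with pole $0$, divided by its value at $0$, is $r_S(\psi_S^{-1})'=\exp(\frac12g\circ\psi_S^{-1})$. This gives the assertion about the level set.

The Taylor series of $g$ shows that $\mathbb Eg(\xi_1)=\mathbb Eg(\xi_1)^2=0$ and
$$s^2:=\mathbb E|g(\xi_1)|^2=\sum_{l\ge1}\frac1{l^2(4l+1)}=0.24588\ldots.$$
We use the local limit theorem \cite[Theorem 19.1]{BR}. It states that for independent, identically distributed centered vectors with finite nondegenerate covariance, the densities of the normalized sums converge uniformly to the Gaussian density, provided one of them is bounded. By Lemma \ref{l:density} it applies here, so $kp_k(x)\to1/(\pi s^2)$ boundedly and pointwise. Then \eqref{eq:volY}, \eqref{eq:M} and dominated convergence give $\vol(Y_k)/\Lambda^k\to16/(\pi s^2)$.
\end{proof}

\section{Proof of Theorem \ref{thm:jordan}}

Let $\psi$ map $\Delta$ conformally onto $D$ with $\psi(0)=z_0$, and put $r=|\psi'(0)|$. Then $1/B_D(z_0)=\pi r^2$.

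We first bound $V_D(n)$ from below. Put $\rho=1-1/n$. The Koebe distortion theorem (see \cite[Chapter 1]{pommerenke}) gives $|\psi'(\zeta)|\le r(1+|\zeta|)(1-|\zeta|)^{-3}$. So the function $w$ of Lemma \ref{l:change} satisfies $w\ge1/(4n^6)$ on $\rho\Delta$. Let $Z\subset D^n$ be a hypersurface through $(z_0,\ldots,z_0)$. By Lemma \ref{l:change}, and by Lemma \ref{l:lelong} rescaled to $(\rho\Delta)^n$,
\begin{equation}\label{eq:jordanlower}
\vol(Z)\ge\frac{r^{2n-2}}{4n^6}\sum_{|I|=n-1}\int_{\hat Z\cap(\rho\Delta)^n}h\,\omega_I\ge\frac{(\pi r^2\rho^2)^{n-1}}{4n^6}\ge\frac{(\pi r^2)^{n-1}}{4e^2n^6}.
\end{equation}

For the upper bound, let $D'\supset\overline D$ be a bounded simply connected domain. Let $\varphi$ map $D'$ conformally onto $\Delta$ with $\varphi(z_0)=0$, and put $r'=1/|\varphi'(z_0)|$. Since $D$ is a Jordan domain, we may let $D'$ decrease to $\overline D$. By Carath\'eodory's kernel theorem (see \cite[Chapter 1]{pommerenke}), $r'$ can therefore be made arbitrarily close to $r$. Let $f=2\log(\varphi'/\varphi'(z_0))$, with $f(z_0)=0$. Then
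$$\int_De^{\re f}\,dA=r'^2\int_D|\varphi'|^2\,dA\le\pi r'^2.$$

If $f\equiv0$, the hyperplane $\{z_n=z_0\}$ has volume at most $(\pi r'^2)^{n-1}$. Otherwise, $f$ is nonconstant and holomorphic near $\overline D$. So there are constants $C$ and $d$ such that $|f|\le C$ on $D$ and $f$ takes each value at most $d$ times in $D$. Consider
$$Z=\{z\in D^n:f(z_1)+\dots+f(z_n)=0\}.$$
Its projection to the first $n-1$ coordinates is at most $d$-to-one, and its image lies in the set where $\re\sum_{j<n}f(z_j)\ge-C$. By symmetry and Markov's inequality,
$$\vol(Z)\le nd\,e^C\Big(\int_De^{\re f}dA\Big)^{n-1}\le nd\,e^C(\pi r'^2)^{n-1}.$$
In both cases $\limsup_nV_D(n)^{1/n}\le\pi r'^2$. Letting $r'\to r$ and using \eqref{eq:jordanlower}, we obtain $V_D(n)^{1/n}\to\pi r^2=1/B_D(z_0)$.

If $D$ is a disc centered at $z_0$, then Lemma \ref{l:lelong} with $h\equiv1$ shows that $\{z_n=z_0\}$ has the least volume for every $n$. Otherwise $\psi=z_0+\sum_{m\ge1}c_m\zeta^m$ is not affine, and the area of $D$ is $\pi\sum_mm|c_m|^2>\pi r^2$. The volume of $\{z_n=z_0\}$ is the $(n-1)$-th power of this area, so it exceeds $V_D(n)$ for all large $n$. This completes the proof of Theorem \ref{thm:jordan}.

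\end{document}
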